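\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cd}{\mathcal D}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cu}{\mathcal U}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Splicing Families of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bonin and Schmitt proved that a prescribed restriction and a
  prescribed contraction that agree on their common minor are always
  realized by one matroid, and that among such matroids there is a
  freest. We treat the same problem for any number of minors in
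  arbitrary positions. The positions form a pattern of intervals in a
  Boolean algebra. We show that compatible minors can always be
  spliced, whatever the sizes of the sets involved, if and only if the
  pattern satisfies a simple condition that we call local
  distributivity. For connected patterns this condition also yields a
  freest splice, and a freest splice of each possible rank. For a
  single connected pattern the condition is necessary as soon as each
  nonempty region of the associated Venn diagram has at least four
  elements, and four is best possible. With no hypothesis on the
  pattern, deciding whether splices always exist is coNP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Two matroids that agree where they overlap may or may not be minors of
a common matroid, and much depends on which elements are to be deleted
and which contracted. In this paper we find the property of the
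deletions and contractions that decides the matter, for any number of
matroids.

Two cases are well understood. Let $M$ and $N$ be matroids on $A$ and
$B$. If we ask for a matroid $L$ on $A\cup B$ with $L|A=M$ and $L|B=N$,
that is, for an amalgam, then agreement on $A\cap B$ is not enough;
see \cite[Section 11.4]{ox}. If we ask instead for $L|A=M$ and
$L/(A-B)=N$, then agreement suffices. By the main theorem of Bonin and
Schmitt \cite[Theorem 3.6]{bs}, the condition $M/(A-B)=N|(A\cap B)$
guarantees that such matroids $L$, called splices, exist, and that one
of them, the free splice, is freer than all others. For disjoint $A$
and $B$ this is the free product of Crapo and Schmitt \cite{cs}. Other
constructions of splices of two matroids appear in \cite{bk,na}, and
an existence theorem for infinite matroids is
\cite[Theorem 13.2]{enr}.

The strongest extension of the theorem on the free splice that we know
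concerns lattices of sets. To prescribe the minor $(L|A)/C$ is to
prescribe the rank function of $L$, up to a constant, on the interval
$[C,A]$, and the union of the two intervals that define a splice is
closed under union and intersection. Berggren, Martin, and Samper
\cite{bms} proved that a rank function on any sublattice of $2^E$ that
contains a maximal chain of $2^E$ has a greatest extension to a matroid
on $E$. The passage from submodular functions on lattices to matroids
goes back to Edmonds \cite{ed}. For submodular functions given on other
families of sets, certificates of non-extendability are studied in
\cite{bhk,sv}.

We consider arbitrary intervals $I_i=[C_i,A_i]$, for $1\leq i\leq k$,
and ask when every compatible choice of the minors $(L|A_i)/C_i$ is
realized by some $L$. The union of the intervals need not be a lattice.
What matters is that each element, taken alone, sees a lattice.
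Explicitly, we call the pattern of intervals \emph{locally
distributive} if
\begin{enumerate}[\rm (i)\,]
\item for each element $e$, the intervals $I_i$ with $e\in A_i-C_i$, if
  any, have a connected intersection graph, and
\item whenever $I_i$ and $I_j$ have more than one set in common, each
  of $[C_i\cap C_j,A_i\cap A_j]$ and $[C_i\cup C_j,A_i\cup A_j]$ is
  contained in one of $I_1,\ldots,I_k$.
\end{enumerate}
Our main result, Theorem \ref{thm:main}, says that these conditions are
necessary and sufficient for splices always to exist when the regions
of the Venn diagram of the sets $C_i$ and $A_i$ are allowed to grow. It
also says that, for one fixed connected pattern whose nonempty regions
have at least four elements, three properties are equivalent: splices
always exist, freest splices always exist, and the pattern is locally
distributive.

Section \ref{sec:prelim} fixes terminology and collects standard facts
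about submodular functions. In Section \ref{sec:splice} we construct
the free splice over a connected, locally distributive pattern. Splices
need no longer have a common rank; we find the ranks that occur and a
freest splice of each. In Section \ref{sec:obstruct} we prove the
converse, chiefly by placing two matroids with no amalgam inside a
pattern in such a way that all other prescribed minors are compatible
with them. Section \ref{sec:sharp} shows that the hypotheses are
needed: four cannot be replaced by three, connectivity cannot be
dropped, and, unless $\mathrm{P}=\mathrm{NP}$, no criterion that can be
checked in polynomial time is valid for all individual patterns.

For matroid theory we follow \cite{ox}. All sets are finite.

\section{Preliminaries}\label{sec:prelim}

We will build the free splice in two steps, passing first from the
given intervals to the lattice that they generate, and then to all
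subsets of the ground set. This section introduces patterns and treats
the facts about lattices that the two steps use.

\subsection{Notation and terminology}

For matroids $L$ and $L'$ on $E$, we say that $L'$ is \emph{freer} than
$L$ if $r_L(X)\leq r_{L'}(X)$ for all $X\subseteq E$. This defines the
\emph{weak order}. We write $X\sd Y$ for the symmetric difference, and
say that $X$ and $Y$ \emph{agree on} $e$ if $e\notin X\sd Y$.

An \emph{interval} is a family $[C,A]=\{X: C\subseteq X\subseteq A\}$
with $C\subseteq A\subseteq E$. It \emph{contracts} the elements of
$C$, \emph{keeps} those of $A-C$, and \emph{deletes} those of $E-A$.
For $I=[C,A]$ we write $L_I$ for the minor $(L|A)/C$. An interval that
keeps only $e$ is an \emph{edge}, or an \emph{$e$-edge}; one that keeps
exactly two elements is a \emph{square}.

A \emph{pattern} on $E$ is a nonempty set $\cp$ of intervals that
contains all subintervals of its members. The pattern \emph{generated}
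by some intervals consists of their subintervals. We write $\cu$ for
the union of the members of $\cp$, so $\cu\subseteq 2^E$. The edges in
$\cp$ make $\cu$ a graph, and \emph{walks}, \emph{components}, and
\emph{connectivity} of $\cp$ refer to this graph. We regard each
component as a pattern. The pattern generated by $I_1,\ldots,I_k$ is
connected if and only if the intersection graph of these intervals is.
The \emph{dual} pattern $\cp^*$ consists of the intervals $[E-A,E-C]$
with $[C,A]\in\cp$.

A \emph{lattice} is a nonempty family of subsets of $E$ that is closed
under union and intersection. It is \emph{saturated} if $|Y-X|=1$
whenever $Y$ covers $X$ in it.

\begin{lem}\label{lem:sat}
  If $\cp$ is connected, then the lattice $\cd$ generated by $\cu$ is
  saturated, and $\cp$ has an $e$-edge for each element $e$ on which
  two sets in $\cd$ disagree.
\end{lem}

\begin{proof}
  If two sets in $\cd$ disagree on $e$, then so do two sets in $\cu$,
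  and a walk between these uses an $e$-edge $[Z,Z\cup e]$. Now let $Y$
  cover $X$ in $\cd$, and take such an edge for some $e\in Y-X$. The
  sets $(Z\cup X)\cap Y$ and $(Z\cup e\cup X)\cap Y$ are in $\cd$, lie
  between $X$ and $Y$, and differ exactly in $e$. Hence $Y=X\cup e$.
\end{proof}

\subsection{Submodular functions}

We call a function $\rho\colon\cd\to\bZ$ on a lattice \emph{matroidal}
if it is submodular and $0\leq\rho(Y)-\rho(X)\leq|Y-X|$ whenever
$X\subseteq Y$. No normalization is imposed, so the matroidal functions
on $[C,A]$ are those of the form $X\mapsto r_M(X-C)+c$, where $M$ is a
matroid on $A-C$ and $c\in\bZ$.

The minimum of two submodular functions on an interval is submodular if
their difference is order-preserving \cite[Lemma 2.1]{bs}. Applying
this twice gives the first lemma.

\begin{lem}\label{lem:min}
  If $\rho$ is matroidal on an interval and $n\in\bZ$, then
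  $X\mapsto\min\{|X|,\rho(X),n\}$ is matroidal on that interval.
\end{lem}

The next lemma is a form of the known extension theorem for lattices
\cite{bms,ed}.

\begin{lem}\label{lem:hat}
  If $\rho$ is matroidal on a lattice $\cd$, then
  \begin{equation}\label{eq:hat}
    \hat\rho(X)=\min\{\rho(Y)+|X-Y| : Y\in\cd\}
  \end{equation}
  defines a matroidal function on $2^E$ that extends $\rho$. If
  $\sigma$ is matroidal on $2^E$ and $\sigma\leq\rho$ on $\cd$, then
  $\sigma\leq\hat\rho$.
\end{lem}

\begin{proof}
  Adding an element to $X$ raises each term in \eqref{eq:hat}, and so
  their minimum, by $0$ or $1$. Submodularity follows from that of
  $\rho$ and the inequality
  $$
  |X-Y|+|X'-Y'|\geq|(X\cup X')-(Y\cup Y')|+|(X\cap X')-(Y\cap Y')|,
  $$
  which holds element by element. For $X,Y\in\cd$ we have
  $\rho(X)\leq\rho(X\cup Y)\leq\rho(Y)+|X-Y|$, so $\hat\rho$ extends
  $\rho$. Likewise $\sigma(X)\leq\sigma(Y)+|X-Y|\leq\rho(Y)+|X-Y|$ for
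  all $X\subseteq E$ and $Y\in\cd$.
\end{proof}

We also need the familiar fact that submodularity can be tested on
squares.

\begin{lem}\label{lem:label}
  Let $\cd$ be a saturated lattice. Suppose that each edge
  $[X,X\cup e]\subseteq\cd$ has a label $\lambda(X,e)\in\{0,1\}$, and
  that
  \begin{equation}\label{eq:square}
    \lambda(X,e)-\lambda(X\cup f,e)=\lambda(X,f)-\lambda(X\cup e,f)\geq 0
  \end{equation}
  for each square $[X,X\cup\{e,f\}]\subseteq\cd$. Then some matroidal
  function $\rho$ on $\cd$ satisfies
  $\rho(X\cup e)-\rho(X)=\lambda(X,e)$ on every edge.
\end{lem}

\begin{proof}
  Choose $\rho$ arbitrarily at the least set of $\cd$. For any other
  $X\in\cd$, put $\rho(X)=\rho(X-e)+\lambda(X-e,e)$, where $X$ covers
  $X-e$. If $X$ also covers $X-f$, then $X-\{e,f\}\in\cd$, so, by
  induction and the equality in \eqref{eq:square}, both choices give
  the same value. Since $\cd$ is saturated, only submodularity remains.
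  Given $X,Y\in\cd$, take chains of covers $X_0\subset\cdots\subset X_m$
  from $X\cap Y$ to $X$ and $Y_0\subset\cdots\subset Y_n$ from $X\cap Y$
  to $Y$. The submodular inequality for $X$ and $Y$ is the sum of those
  for the squares $[X_{i-1}\cup Y_{j-1},X_i\cup Y_j]$, and these hold
  by \eqref{eq:square}.
\end{proof}

\section{Splices over a pattern}\label{sec:splice}

The first subsection defines splices and locally distributive patterns.
The second shows that, for a connected pattern of this kind, the
generated lattice projects onto the part of the pattern that keeps any
given element. The third uses these projections to construct the free
splice.

\subsection{Matched families and locally distributive patterns}

A \emph{matched family} on $\cp$ assigns a matroid $M_I$ on $A-C$ to
each $I=[C,A]$ in $\cp$, in such a way that
$M_J=(M_I|(A'-C))/(C'-C)$ whenever $J=[C',A']\subseteq I$. If $\cp$ is
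generated by $I_1,\ldots,I_k$, this amounts to giving matroids
$M_{I_1},\ldots,M_{I_k}$ that induce the same minor on each nonempty
intersection $I_i\cap I_j$. A \emph{splice} of the family is a matroid
$L$ on $E$ with $L_I=M_I$ for all $I\in\cp$. We call $\cp$
\emph{spliceable} if every matched family on it has a splice. The duals
of the matroids $M_I$ form a matched family on $\cp^*$, whose splices
are the duals of the original ones. The splices of \cite{bs} are those
over the pattern generated by $[\emptyset,A]$ and $[A-B,A\cup B]$.

A matched family labels each edge of $\cp$ by
$\lambda(X,e)=r(M_{[X,X\cup e]})$. These labels satisfy
\eqref{eq:square} on each square of $\cp$, and $L$ is a splice if and
only if $r_L(X\cup e)-r_L(X)=\lambda(X,e)$ on each edge of $\cp$.

An element $e$ is \emph{kept} if some member of $\cp$ keeps it. In this
case let $\cp_e$ be the pattern generated by the members that keep $e$,
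and let $\cu_e$ be their union. Thus
\begin{equation}\label{eq:carrier}
  [C,A]\in\cp_e\quad\text{if and only if}\quad[C-e,A\cup e]\in\cp.
\end{equation}
We say that $\cp$ is \emph{locally distributive} if
\begin{itemize}
\item[(D1)] $\cp_e$ is connected for each kept element $e$, and
\item[(D2)] if two members of $\cp$ keep a common element and have the
  same least set or the same greatest set, then the smallest interval
  that contains both is in $\cp$.
\end{itemize}
Both conditions are invariant under duality.

For the pattern generated by $I_1,\ldots,I_k$, these are conditions (i)
and (ii) of the introduction. This is clear for (D1). To get (ii) from
(D2), apply the latter to $[C_i\cup C_j,A_i]$ and $[C_i\cup C_j,A_j]$,
and dually. Conversely, if $[C,A]\subseteq I_i$ and
$[C,A']\subseteq I_j$ both keep $e$, then $I_i\cap I_j$ contains $C$
and $C\cup e$, and $[C,A\cup A']\subseteq[C_i\cup C_j,A_i\cup A_j]$.
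With the dual statement, this shows that (ii) implies (D2). In
particular, local distributivity can be tested in polynomial time from
a list of generators.

Call $I_i$ and $I_j$ \emph{comparable} if $C_i\subseteq C_j$ and
$A_i\subseteq A_j$, or vice versa. The two intervals of \cite{bs} are
comparable, and (ii) is automatic for comparable pairs.

\begin{exa}\label{exa:three}
  Let $S_1,S_2,T_1,T_2$ be disjoint nonempty sets and put
  $T=T_1\cup T_2$. The intervals $[\emptyset,T]$, $[T_1,T\cup S_1]$,
  and $[T_2,T\cup S_2]$ prescribe a matroid $M$ on $T$, an extension of
  $M/T_1$, and an extension of $M/T_2$. All three contain $T$. The
  first is comparable with each of the others, and those two meet only
  in $T$. The pattern is therefore connected and locally distributive.
  Its union is not a lattice, since it omits $T\cup S_1\cup S_2$.
\end{exa}

\begin{exa}\label{exa:ring}
  The minors may also overlap cyclically. Take disjoint nonempty sets
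  $S_i$, for $i\in\bZ/4m\bZ$, and let $Z$ be the union of those with
  $i\equiv 0,1\pmod 4$. Put
  $I_i=[Z-(S_i\cup S_{i+1}),\,Z\cup S_i\cup S_{i+1}]$. All of these
  intervals contain $Z$, and only consecutive ones have another set in
  common. Exactly one of $S_{i-1}$ and $S_{i+1}$ lies in $Z$, so
  $I_{i-1}$ and $I_i$ are comparable. Hence the pattern is connected
  and locally distributive. For $m\geq 2$, the family $\cu$ contains
  $Z\cup S_2$ and $Z\cup S_6$ but not their union.
\end{exa}

The following result explains the terminology.

\begin{pro}\label{pro:local}
  A pattern $\cp$ is locally distributive if and only if, for each kept
  element $e$, the family $\cu_e$ is a saturated lattice and $\cp_e$
  consists of all intervals contained in $\cu_e$.
\end{pro}

\begin{proof}
  Assume the latter condition. Then (D1) is clear. If $[C,A]$ and
  $[C,A']$ are members that keep $e$, then each $X\in[C,A\cup A']$ is
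  $(X\cap A)\cup(X\cap A')$ and so is in $\cu_e$. With duality this
  gives (D2).

  Now assume (D1) and (D2). By \eqref{eq:carrier},
  \begin{itemize}
  \item[($*$)] if two members of $\cp_e$ have the same least set or the
    same greatest set, then the smallest interval that contains both is
    in $\cp_e$.
  \end{itemize}
  Let $X,Y\in\cu_e$ and take a shortest walk from $X$ to $Y$ in
  $\cp_e$. Each step adds or removes one element. An addition and a
  removal that are consecutive, in either order, involve different
  elements, so by ($*$) they can be interchanged to give another
  shortest walk. Thus every shuffle of the sequence of additions with
  the sequence of removals is a shortest walk in $\cp_e$. Any given
  addition and removal are consecutive in some shuffle, so no element
  is both added and removed. The walk therefore just adds the elements
  of $Y-X$ and removes those of $X-Y$. Making all additions first, or
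  all removals first, shows that $X\cup Y$ and $X\cap Y$ are in
  $\cu_e$. It also follows that $\cu_e$ is saturated and that each edge
  contained in $\cu_e$ is in $\cp_e$. Finally, if
  $[C,A]\subseteq\cu_e$, then applying ($*$) repeatedly to the edges
  $[C,C\cup f]$, for $f\in A-C$, gives $[C,A]\in\cp_e$.
\end{proof}

\subsection{Projections}

In this subsection $\cp$ is connected and locally distributive, and
$\cd$ is the lattice generated by $\cu$. Two distinct elements
\emph{cross} if some member of $\cp$ keeps both. For a kept element
$e$, let $C_e$ and $A_e$ be the least and greatest sets in $\cu_e$.
Since $\cp_e$ is connected, $A_e-C_e$ consists of $e$ and the elements
that cross $e$. Define
$$
\pi_e(X)=(X\cup C_e)\cap A_e .
$$
This map preserves unions and intersections and fixes each set in
$\cu_e$. The patterns $\cp_e$ and the maps $\pi_e$ are modelled on
hyperplane carriers and gate maps in the theory of median graphs and
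cube complexes (see \cite{bc}), but we need no results from that
theory.

\begin{lem}\label{lem:side}
  Let $e$ and $h$ be distinct kept elements that do not cross, so that
  the sets in $\cu_e$ agree on $h$. The sets in $\cu$ that disagree
  with these on $h$ all agree with each other on $e$.
\end{lem}

\begin{proof}
  A walk from such a set $Y$ to $\cu_e$ uses an $h$-edge. The sets that
  precede the first such step are not in $\cu_e$, so no $e$-edge is
  used before it. Thus $Y$ agrees on $e$ with a set in $\cu_h$, and all
  sets in $\cu_h$ agree on $e$.
\end{proof}

\begin{lem}\label{lem:flag}
  If three elements cross in pairs, then some member of $\cp$ keeps all
  three.
\end{lem}

\begin{proof}
  For each of the three pairs, choose a square in $\cp$ that keeps it.
  Each square deletes or contracts the remaining element, and two of
  the squares do the same. Name the elements so that these two keep
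  $\{e,f\}$ and $\{e,g\}$. In both cases $\cu_e$ has a set that
  contains $f$ but not $g$, and a set that contains $g$ but not $f$.
  Let $D_f$ and $D_g$ be the least sets in $\cu_e$ that contain $f$ and
  $g$, respectively. Then $g\notin D_f$ and $f\notin D_g$. Neither set
  is $C_e$, and $\cu_e$ is saturated, so $D_f-f$ and $D_g-g$ are in
  $\cu_e$. If $C$ is their union, then the square $[C,C\cup\{f,g\}]$ is
  contained in $\cu_e$. Now apply Proposition \ref{pro:local} and
  \eqref{eq:carrier}.
\end{proof}

\begin{lem}\label{lem:proj}
  For each kept element $e$ we have $\pi_e(\cd)=\cu_e$.
\end{lem}

\begin{proof}
  Let $f,g\in A_e-C_e$ be distinct. We claim that $\cu$ and $\cu_e$
  have the same traces $X\cap\{f,g\}$. If $f$ and $g$ cross, then some
  member of $\cp_e$ keeps both, by Lemma \ref{lem:flag} or because one
  of them is $e$, so $\cu_e$ has all four traces. If they do not cross,
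  then $\cu$ has at most three traces, by Lemma \ref{lem:side}, while
  $\cu_e$ has at least three, since $\cp_e$ has an $f$-edge and a
  $g$-edge. This proves the claim.

  Let $X\in\cu$ and $Y=\pi_e(X)$. If $f\in Y-C_e$ and $g\in A_e-Y$,
  then $X$ contains $f$ but not $g$, so some $X_{fg}\in\cu_e$ does too.
  Hence
  $$
  Y=C_e\cup\bigcup_{f\in Y-C_e}\Big(A_e\cap\bigcap_{g\in A_e-Y}X_{fg}\Big)
  $$
  is in $\cu_e$. Thus $\pi_e(\cu)=\cu_e$, and the lemma follows since
  $\pi_e$ preserves unions and intersections.
\end{proof}

The last lemma of this subsection is the reason that our construction
gives the freest splice.

\begin{lem}\label{lem:near}
  Let $X\in\cd$, and let $U\in\cu$ minimize $|X\sd U|$. If $e\in X-U$,
  then $C_e\subseteq X$. If $e\in U-X$, then $X\subseteq A_e$.
\end{lem}

\begin{proof}
  By duality it suffices to prove the first statement. The elements
  $e$, $g$, and $h$ in this proof are kept, by Lemma \ref{lem:sat}.
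  Write $a\to b$ if every set in $\cu$ that contains $a$ also contains
  $b$. The same then holds for every set in $\cd$, and in particular
  for $X$.

  Let $e\in X-U$ and suppose that $g\in C_e-X$. By Lemma
  \ref{lem:side}, the sets in $\cu$ that omit $g$ agree on $e$. If they
  all omitted $e$ we would have $e\to g$, which fails for $X$. So they
  all contain $e$; that is, every set in $\cu$ that omits $e$ contains
  $g$.

  Let $h\in U\sd\pi_e(U)$. Then $h\notin A_e-C_e$, and $U$ disagrees on
  $h$ with the sets in $\cu_e$. By Lemma \ref{lem:side}, every set in
  $\cu$ that agrees with $U$ on $h$ omits $e$, and hence contains $g$.
  If $h\notin U$, this gives $e\to h$, so $h\in X$. If $h\in U$, it
  gives $h\to g$, so $h\notin X$. In both cases $h\in X\sd U$.
  Therefore $\pi_e(U)\cup e$, which is in $\cu_e$, is strictly closer
  to $X$ than $U$ is. This contradicts the choice of $U$.
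\end{proof}

\subsection{The free splice}

We extend a matched family to $\cd$ by letting each $e$-edge copy the
label of its image under $\pi_e$.

\begin{pro}\label{pro:extend}
  Let $\cp$ be connected and locally distributive, let $\cd$ be the
  lattice generated by $\cu$, and let $\lambda$ be the labelling of a
  matched family on $\cp$. There is a matroidal function $\rho$ on
  $\cd$, unique up to an additive constant, with
  \begin{equation}\label{eq:rho}
    \rho(X\cup e)-\rho(X)=\lambda(\pi_e(X),e)
  \end{equation}
  for each edge $[X,X\cup e]\subseteq\cd$. Among the matroidal
  functions on $2^E$ that agree with $\rho$ on $\cu$, the function
  $\hat\rho$ of \eqref{eq:hat} is the greatest.
\end{pro}

\begin{proof}
  By Lemma \ref{lem:proj} and Proposition \ref{pro:local}, the map
  $\pi_e$ sends each $e$-edge contained in $\cd$ to an $e$-edge of
  $\cp$, and it fixes the $e$-edges of $\cp$. So
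  $\lambda(X,e)=\lambda(\pi_e(X),e)$ extends $\lambda$ to all edges
  contained in $\cd$.

  We check \eqref{eq:square} for a square
  $[X,X\cup\{e,f\}]\subseteq\cd$. If $e$ and $f$ do not cross, then
  $\pi_e(X\cup f)=\pi_e(X)$ and $\pi_f(X\cup e)=\pi_f(X)$, so both
  differences are zero. Suppose that they cross. Then $\pi_e$ sends the
  square to a square that keeps $e$ and $f$ and is contained in
  $\cu_e$. This square is in $\cp$, so it is also contained in $\cu_f$.
  Hence $\pi_f\pi_e(X)=\pi_e(X)$, and by symmetry
  $\pi_e\pi_f(X)=\pi_f(X)$. The maps $\pi_e$ and $\pi_f$ commute, since
  the intervals $[C_e,A_e]$ and $[C_f,A_f]$ meet. Therefore
  $\pi_e(X)=\pi_f(X)$. The four labels in \eqref{eq:square} are thus
  those of a single square of $\cp$, so \eqref{eq:square} holds. Lemmas
  \ref{lem:sat} and \ref{lem:label} now give $\rho$, and uniqueness
  holds because $\cd$ is saturated.

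  Let $\sigma$ be matroidal on $2^E$ and agree with $\rho$ on $\cu$. By
  Lemma \ref{lem:hat}, it suffices to show that $\sigma(X)\leq\rho(X)$
  for $X\in\cd$. Choose $U\in\cu$ to minimize $|X\sd U|$. We use
  induction on this minimum, and may assume that $X\neq U$.

  Suppose that $X\nsubseteq U$. Since $X\cap U\in\cd$ and $\cd$ is
  saturated, $X-e\in\cd$ for some $e\in X-U$. By Lemma \ref{lem:near},
  the set $Z=\pi_e(X-e)$ is contained in $X-e$, so
  $$
  \sigma(X)-\sigma(X-e)\leq\sigma(Z\cup e)-\sigma(Z)=\lambda(Z,e)
  =\rho(X)-\rho(X-e).
  $$
  By induction $\sigma(X-e)\leq\rho(X-e)$, so $\sigma(X)\leq\rho(X)$.

  Suppose instead that $X\subsetneq U$. Then $X\cup e\in\cd$ for some
  $e\in U-X$. By Lemma \ref{lem:near}, the set $Z=\pi_e(X)$ contains
  $X$, so
  $$
  \sigma(X\cup e)-\sigma(X)\geq\sigma(Z\cup e)-\sigma(Z)=\lambda(Z,e)
  =\rho(X\cup e)-\rho(X).
  $$
  By induction $\sigma(X\cup e)\leq\rho(X\cup e)$, so again
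  $\sigma(X)\leq\rho(X)$.
\end{proof}

The sets $\emptyset$ and $E$ need not be in $\cu$, so the constant in
$\rho$ has still to be chosen. We choose it so that
\begin{equation}\label{eq:norm}
  \max\{\rho(X)-|X| : X\in\cu\}=0,
\end{equation}
and we put $b=\max\{\rho(X): X\in\cu\}$.

\begin{thm}\label{thm:freest}
  Every matched family on a connected, locally distributive pattern has
  a freest splice. Its rank function is
  \begin{equation}\label{eq:free}
    r(X)=\min\{|X|,\hat\rho(X)\}.
  \end{equation}
  The family has a splice of rank $n$ if and only if
  $b-\hat\rho(\emptyset)\leq n\leq r(E)$. For each such integer $n$ it
  has a freest splice of rank $n$, with rank function
  $$
  r_n(X)=\min\{|X|,\ \hat\rho(X)-c_n,\ n\},\qquad\text{where }
  c_n=\max\{0,b-n\}.
  $$
\end{thm}

\begin{proof}
  Since $\cp$ is connected, a matroid $L$ is a splice if and only if
  $r_L+c$ agrees with $\rho$ on $\cu$ for some constant $c$. Since
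  $\hat\rho$ is matroidal, \eqref{eq:norm} gives
  $0\leq\hat\rho(\emptyset)\leq b\leq r(E)$.

  Let $b-\hat\rho(\emptyset)\leq n\leq r(E)$. The function $r_n$ is
  matroidal by Lemma \ref{lem:min}. We have $n\geq0$ and
  $c_n\leq\hat\rho(\emptyset)$, so $r_n(\emptyset)=0$, and $r_n$ is the
  rank function of a matroid. We have $r_n(E)=n$, because $n\leq|E|$
  and $n+c_n=\max\{n,b\}\leq\hat\rho(E)$. For $X\in\cu$, the number
  $\rho(X)-c_n$ is at most $|X|$ and at most $n$, so it equals
  $r_n(X)$. Thus $r_n$ defines a splice of rank $n$.

  Now let $L$ be any splice, say of rank $n$, and let $\sigma=r_L+c$
  agree with $\rho$ on $\cu$. From $r_L(X)\leq|X|$ and \eqref{eq:norm}
  we get $c\geq0$, and from $r_L(X)\leq n$ we get $c\geq b-n$. Hence
  $c\geq c_n$. Proposition \ref{pro:extend} gives $\sigma\leq\hat\rho$,
  so $r_L\leq\hat\rho-c_n$, and therefore $r_L\leq r_n\leq r$. In
  particular $n\leq r(E)$. Also
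  $b-n\leq c=\sigma(\emptyset)\leq\hat\rho(\emptyset)$. This proves the
  statements about rank $n$. Finally $r=r_n$ for $n=r(E)$, so $r$
  defines a splice, and this splice is freer than $L$.
\end{proof}

We call the matroid given by \eqref{eq:free} the \emph{free splice} of
the family. A set $X$ is independent in it if and only if
$|X\cap Y|\leq\rho(Y)$ for all $Y\in\cd$. For the intervals
$[\emptyset,A]$ and $[A-B,A\cup B]$ we have $\cd=\cu$, the minimum in
\eqref{eq:hat} is attained at $X\cap A$ or at $X\cup(A-B)$, and we
recover the rank formula of Bonin and Schmitt. Among matroids of one
rank, duality preserves the weak order, so their result on duals
\cite[Proposition 3.8]{bs} extends as follows.

\begin{cor}
  In the setting of Theorem \ref{thm:freest}, the dual of the freest
  splice of rank $n$ is the freest splice of rank $|E|-n$ of the dual
  family.
\end{cor}

For the existence of splices, connectivity is not needed.

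\begin{cor}\label{cor:exist}
  Every locally distributive pattern is spliceable.
\end{cor}

\begin{proof}
  Fix a matched family. Each component of the pattern is locally
  distributive, so the part of the family on the $j$th component has a
  splice $L^j$. Let $F_j$ be the set of elements kept in that
  component. The sets $F_j$ are disjoint, by (D1). All sets in the
  $j$th component agree outside $F_j$, so they lie in an interval $J_j$
  that keeps exactly $F_j$. Let $L$ be the direct sum of the minors
  $(L^j)_{J_j}$, with the remaining elements of $E$ added as loops.
  Then $L_{J_j}=(L^j)_{J_j}$ for each $j$, so $L$ is a splice.
\end{proof}

\section{Obstructions to splicing}\label{sec:obstruct}

In this section we show that a failure of (D1) or of (D2) gives a
matched family with no splice, provided that there are enough elements
to carry it. Combined with the previous section, this yields Theorem
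\ref{thm:main}.

Let $\cp$ be a pattern on $E$ and let $\phi\colon\tilde E\to E$ be a
surjection. For $I=[C,A]$ put $\tilde I=[\phi^{-1}(C),\phi^{-1}(A)]$.
The intervals $\tilde I$, for $I\in\cp$, generate a pattern on
$\tilde E$, which we call an \emph{inflation} of $\cp$. Conditions (i)
and (ii) hold for the intervals $\tilde I$ if and only if they hold for
the intervals $I$, so an inflation of $\cp$ is locally distributive if
and only if $\cp$ is. A pattern is \emph{thick} if it is an inflation
in which each fibre of $\phi$ has at least four elements. Equivalently,
it is generated by intervals $[C_i,A_i]$ such that each nonempty region
of the Venn diagram of the sets $C_i$ and $A_i$ has at least four
elements.

\begin{pro}\label{pro:d1}
  If $\cp$ fails \textup{(D1)}, then some inflation of $\cp$ is not
  spliceable. If, in addition, $\cp$ is connected, then $\cp$ itself is
  not spliceable.
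\end{pro}

\begin{proof}
  Suppose that $\cp_e$ is disconnected. For any component of $\cp_e$ we
  get a matched family as follows: $e$ is an isthmus of $M_I$ whenever
  $I$ keeps $e$ and lies in that component, and in all other cases each
  element of $M_I$ is a loop.

  Inflate $\cp$ by replacing $e$ with a set $S$ of $|E|$ elements, and
  let each element of $S$ behave as $e$ does in this family. The result
  is again matched. In a splice $L$ there would be sets
  $X,Y\subseteq E-e$ with $r_L(X\cup S)-r_L(X)=|S|$ and
  $r_L(Y\cup S)=r_L(Y)$. These give $|S|=r_L(S)\leq|Y|<|E|$, which is
  false.

  Now let $\cp$ be connected. Among the walks in $\cp$ that join
  different components of $\cp_e$, take a shortest one, say from $X$ to
  $Y$. It uses no $e$-edge, since such an edge lies in a component of
  $\cp_e$ and the part of the walk before or after it would be a
  shorter choice. So $X$ and $Y$ agree on $e$, and by duality we may
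  assume that both omit $e$. Use the family given by the component of
  $X$. Every edge of the walk has label $0$, so in a splice $L$ we
  would have $\cl_L(X)=\cl_L(Y)$. However, $e\notin\cl_L(X)$ and
  $e\in\cl_L(Y)$.
\end{proof}

For (D2) we start from the classical fact that two coplanar lines of
the V\'amos matroid can be unable to meet in any extension. Obstructions
of this kind underlie the study of sticky matroids \cite{pt}. We need a
version in which the two matroids with no amalgam are accompanied by
four more compatible minors.

Let $G$ be the union of disjoint four-element sets $S$, $T$, and $W$.
Split $T$ into pairs $T_1,T_2$ and $W$ into pairs $W_1,W_2$, and fix
$x\in S$. For $Y\subseteq G$, let $\gamma(Y)$ be the least of the
numbers
$$
|Y|,\qquad 4,\qquad 2+|Y-(T_i\cup x)|,\qquad 3+|Y-(T\cup x)|,\qquad
3+|Y-(T_i\cup W_j)|,
$$
where $i,j\in\{1,2\}$.

\begin{lem}\label{lem:vamos}
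  The function $\gamma$ has the following properties.
  \begin{enumerate}[\rm (1)\,]
  \item $\gamma(Y)\geq\min\{|Y|-2,4\}$ and $\gamma(Y)\geq\min\{|Y|,2\}$
    for all $Y\subseteq G$.
  \item It is matroidal on $[\emptyset,G-J]$ and on $[J,G]$ for each
    $J\in\{S,T,W\}$.
  \item No matroid on $G$ has a rank function that agrees with $\gamma$
    on both $[\emptyset,S\cup T]$ and $[\emptyset,T\cup W]$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Each of the listed numbers satisfies both bounds in (1).

  On $[\emptyset,T\cup W]$, the function $\gamma$ is the rank function
  of the V\'amos matroid whose circuit-hyperplanes are $T$ and the four
  sets $T_i\cup W_j$. On $[\emptyset,S\cup W]$ it is that of $U_{4,8}$.
  On $[\emptyset,S\cup T]$ it is that of the matroid formed from the
  plane on $T\cup x$ with three-point lines $T_1\cup x$ and $T_2\cup x$
  by adding the elements of $S-x$ as isthmuses and truncating to rank
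  $4$. On $[S,G]$ and $[W,G]$ it is constantly $4$. On $[T,G]$ it is
  $3+\min\{1,|Y-(T\cup x)|\}$. This proves (2).

  Suppose that a rank function $r$ contradicts (3). Then $x$ is a
  non-loop in the closures of both $T_1$ and $T_2$, so
  $r(T_i\cup W_j\cup x)=3$. Since $r(T\cup W_j)=4$, submodularity gives
  $r(W_j\cup x)\leq3+3-4=2$ for $j=1,2$. Hence
  $r(W)\leq 2+2-r(x)=3$, whereas $\gamma(W)=4$.
\end{proof}

\begin{pro}\label{pro:d2}
  A thick pattern that fails \textup{(D2)} is not spliceable.
\end{pro}

\begin{proof}
  Let the pattern be the inflation of $\cq$ along
  $\phi\colon\tilde E\to E$, where each fibre has at least four
  elements. Then $\cq$ fails (D2). By duality we may assume that there
  are $[C,A],[C,A']\in\cq$ that keep a common element $t$, with
  $[C,B]\notin\cq$ for $B=A\cup A'$. Choose them with $|B|$ least.
  There are elements $s\in A-A'$ and $w\in A'-A$. Applying minimality
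  to $[C,A-s]$ and $[C,A']$, and then to $[C,A]$ and $[C,A'-w]$, shows
  that $[C,B-s]$ and $[C,B-w]$ are in $\cq$.

  Choose the sets $S$, $T$, and $W$ above inside the fibres of $s$,
  $t$, and $w$. Split $\tilde E-G$ into sets $K$ and $R$ as follows.
  The set $K$ consists of $\phi^{-1}(C)$ and two elements from the
  fibre of each element of $B-(C\cup\{s,t,w\})$, and $R$ is the rest.
  For $X\subseteq\tilde E$ put
  $$
  \tau(X)=\gamma(X\cap G)+|K|+|X\cap R|
  \quad\text{and}\quad
  \mu(X)=\min\{|X|,\ \tau(X),\ |K|+4\}.
  $$
  We claim that $\mu$ is matroidal on $\tilde I$ for each $I\in\cq$.
  Since $I$ does not contain $[C,B]$, it deletes some $f\in B$ or
  contracts some $f\notin C$.

  If $f\in\{s,t,w\}$, then, for $X\in\tilde I$, the sets $X\cap G$ all
  lie in one of the six intervals in part (2) of Lemma \ref{lem:vamos}.
  Thus $\tau$ is matroidal on $\tilde I$, and by Lemma \ref{lem:min} so
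  is $\mu$.

  Now let $f\notin\{s,t,w\}$ and $X\in\tilde I$. If $f\in B$ is
  deleted, then $|K|\geq|X\cap K|+2$, and the first bound in part (1)
  of Lemma \ref{lem:vamos} gives $\tau(X)\geq\min\{|X|,|K|+4\}$. If
  $f\notin C$ is contracted, then $|X\cap R|\geq2$, and the second
  bound gives the same inequality. In both cases
  $\mu(X)=\min\{|X|,|K|+4\}$ throughout $\tilde I$. This proves the
  claim.

  By the claim, $\mu$ defines a matched family on the inflation. The
  intervals $[K,K\cup S\cup T]$ and $[K,K\cup T\cup W]$ belong to the
  inflation, because $[C,B-w]$ and $[C,B-s]$ belong to $\cq$. Also
  $\mu(K\cup Y)=|K|+\gamma(Y)$ for $Y\subseteq G$. So, if $L$ were a
  splice, then $(L/K)|G$ would contradict part (3) of Lemma
  \ref{lem:vamos}.
\end{proof}

We can now assemble the main result.

\begin{thm}\label{thm:main}
  Let $\cp$ be a pattern.
  \begin{enumerate}[\rm (1)\,]
  \item Every inflation of $\cp$ is spliceable if and only if $\cp$ is
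    locally distributive.
  \item If $\cp$ is connected and thick, then the following are
    equivalent:
    \begin{enumerate}[\rm (a)]
    \item every matched family on $\cp$ has a splice,
    \item every matched family on $\cp$ has a freest splice,
    \item $\cp$ is locally distributive.
    \end{enumerate}
  \end{enumerate}
\end{thm}

\begin{proof}
  Inflations of a locally distributive pattern are locally
  distributive, so they are spliceable by Corollary \ref{cor:exist}. If
  $\cp$ fails (D1), then Proposition \ref{pro:d1} gives an inflation
  that is not spliceable. If it fails (D2), then Proposition
  \ref{pro:d2} applies to any thick inflation. This proves (1). In (2),
  statement (c) implies (b) by Theorem \ref{thm:freest}, (b) clearly
  implies (a), and (a) implies (c) by Propositions \ref{pro:d1} and
  \ref{pro:d2}.
\end{proof}

For instance, take two intervals that keep a common element, with
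neither contained in the other. Conditions (i) and (ii) say that they
meet and are comparable. Apart from elements that both delete or both
contract, this is the configuration of \cite{bs}, which is therefore
the only way for two such minors to admit splices regardless of size.

\section{Sharpness of the hypotheses}\label{sec:sharp}

We first show that neither hypothesis in part (2) of Theorem
\ref{thm:main} can be omitted. We then show that, for arbitrary
individual patterns, no efficient criterion is to be expected.

\subsection{Thickness and connectivity}

We use the following fact: if $M$ and $N$ are matroids on $A$ and $B$,
and $M|(A\cap B)=N|(A\cap B)$ is a modular matroid, then $M$ and $N$
have a freest amalgam \cite[Section 11.4, Theorem 11.4.10]{ox}.

\begin{exa}
  The number four in the definition of thickness is best possible. Let
  $A-B$, $A\cap B$, and $B-A$ have three elements each. The intervals
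  $[\emptyset,A]$ and $[\emptyset,B]$ generate a connected pattern that
  fails (D2). All matroids on three elements are modular, so every
  matched family on this pattern has a freest splice.
\end{exa}

\begin{exa}
  Without connectivity, (a) does not imply (c). Let $S$, $C$, and $C'$
  be disjoint four-element sets. The intervals $[C,C\cup S]$ and
  $[C',C'\cup S]$ generate a thick pattern that fails (D1). Given
  matroids $M$ and $N$ on $S$, coextend $M$ freely by the elements of
  $C$, and $N$ by those of $C'$. The set $S$ is independent in both
  coextensions, so they have an amalgam, and any amalgam is a splice.
\end{exa}

\begin{exa}
  Without connectivity, (c) does not imply (b). Let $E$ be the union of
  disjoint four-element sets $S_1,S_2,C_1,C_2$, and put
  $S=S_1\cup S_2$. The intervals $[S_2\cup C_1,S\cup C_1]$ and
  $[S_1\cup C_2,S\cup C_2]$ keep no common element, so they generate a
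  thick, locally distributive pattern. Prescribe a matroid of rank $0$
  on each. Every splice $L$ has $r_L(S\cup C_i)\leq8$ for $i=1,2$, and
  hence $r_L(S)+r_L(E)\leq16$. One splice is $U_{8,16}$, in which $S$
  has rank $8$. Another, of rank $12$, is the direct sum of $U_{4,8}$
  on $S$ with eight isthmuses. No splice is freer than both.
\end{exa}

We do not determine which disconnected patterns always have freest
splices, nor which connected patterns that are not thick are
spliceable.

\subsection{Arbitrary patterns}

In this subsection edges are those of ordinary graphs. For a simple
graph $H$, form $H^+$ by attaching a pendant edge at each vertex. Let
$z$ be a new element, and let $\cp_H$ be the pattern on $V(H^+)\cup z$
generated by the intervals $[\{u,v\},\{u,v,z\}]$, where $uv$ is an edge
of $H^+$. Call a path $Q$ of $H$ \emph{bad} if it has at least two
edges, its ends are adjacent in $H$, and its vertices all lie in one
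component of $H-E(Q)$.

\begin{lem}\label{lem:bad}
  The pattern $\cp_H$ is spliceable if and only if $H$ has no bad path.
\end{lem}

\begin{proof}
  The generating intervals are disjoint, so a matched family is just a
  colouring of the edges of $H^+$, in which $uv$ is red if we require
  $z\in\cl(\{u,v\})$ and blue if we require $z\notin\cl(\{u,v\})$.

  Let $Q$ be bad. Colour the pendant edges and the edges of $Q$ blue,
  and the rest red. In a splice, no single vertex spans $z$, so
  $\{u,v,z\}$ is a circuit for each red edge $uv$. The vertices of $Q$
  are joined by red paths, so they are non-loops on one line through
  $z$. Consecutive vertices of $Q$ do not span $z$, so they are
  parallel. Hence the ends of $Q$ are parallel, which is impossible
  since they are joined by a red edge.

  Now suppose that there is no bad path, and take any colouring. Let
  $V_0$ be the set of vertices on blue edges. For the vertex set $R$ of
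  each component of the red graph induced on $V_0$, take the loopless
  rank-$2$ matroid on $R\cup z$ whose parallel classes are $\{z\}$ and
  the components of the blue graph induced on $R$. Form the parallel
  connection of these matroids at $z$ (or take $U_{1,1}$ on $z$, if
  $V_0=\emptyset$), and add the vertices outside $V_0$ in parallel with
  $z$. The ends of a blue edge are either parallel to each other or on
  different lines through $z$, and neither is parallel to $z$, so they
  do not span $z$. The ends of a red edge $uv$ span $z$ unless they are
  joined by a blue path $Q$ inside some $R$. In that case $Q$ and $uv$
  would form a cycle, necessarily in $H$, whose vertices are joined by
  red paths, also in $H$. Then $Q$ would be bad. So the matroid is a
  splice.
\end{proof}

\begin{thm}
  It is coNP-hard to decide whether the pattern generated by a given
  list of intervals is spliceable.
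\end{thm}

\begin{proof}
  By Lemma \ref{lem:bad}, it suffices to reduce $3$-satisfiability to
  the existence of a bad path. We adapt the standard reduction for
  paths that avoid forbidden pairs \cite{gmo}. Take a formula with
  $m\geq3$ clauses, each with three occurrences of literals. Two
  distinct occurrences \emph{conflict} if they are in the same clause
  or are complementary.

  Start with vertices $h_i$, for $i\in\bZ/m\bZ$. For each occurrence in
  the $i$th clause, add a path from $h_i$ to $h_{i+1}$, called a
  \emph{track}, with three new internal vertices for each occurrence
  with which it conflicts. For each conflicting pair, join the two
  tracks by three \emph{links}, that is, paths with three new internal
  vertices, so that each internal vertex of a track is an end of
  exactly one link. The resulting graph $H$ has polynomial size.

  Let $Q$ be a bad path with ends $u$ and $v$, and let $Z$ be the cycle
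  formed by $Q$ and $uv$. The internal vertices of $Q$ have degree at
  least $3$ in $H$, so $Z$ has at most two vertices of degree $2$.
  Hence $Z$ uses no link and is a union of tracks. If two of these
  tracks conflicted, then one of their three links would avoid $u$ and
  $v$. That link would be a component of $H-E(Q)$ with just two
  vertices of $Q$, which is impossible. So $Z$ has one track from each
  clause, with no conflicts, and the formula is satisfiable.

  Conversely, given a satisfying assignment, choose a true occurrence
  in each clause. The chosen tracks form a cycle; remove one edge to
  get a path $Q$. The other tracks form a connected graph that contains
  every $h_i$, and each remaining vertex of $Q$ is joined to this graph
  by a link. Hence $Q$ is bad.
\end{proof}

\end{document}
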